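\documentclass[12pt,a4paper]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[left=2cm,right=2cm,top=2cm,bottom=2cm]{geometry}

\newcommand{\U}{\mathrm{U}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\GO}{\mathrm{G}/\mathrm{O}}
\newcommand{\ph}{\mathrm{ph}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{GKM spheres can be exotic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct effective GKM actions of tori of every rank $r\geq 2$ on exotic spheres. The actions are equivariantly homeomorphic to linear ones, and in dimension $n$ the rank can exceed $\sqrt n/3$. The same method gives exotic spheres in infinitely many even dimensions $n$ whose degree of symmetry exceeds $n^{3/4}/4$. In particular, the symmetry of homotopy spheres which do not bound parallelizable manifolds is unbounded. We show that on many of these spheres every GKM action has disconnected stabilizers. A second construction yields, in each dimension $8k+2\geq 10$, a GKM sphere without metrics of positive scalar curvature.
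\end{abstract}

\section{Introduction}

How much symmetry an exotic sphere can have is one of the classical questions about transformation groups. It is usually measured by the degree of symmetry, the largest dimension of a compact Lie group acting smoothly and effectively. Exotic spheres which bound parallelizable manifolds have Brieskorn models, and these can be very symmetric. Much less is known about the remaining ones, often called very exotic, which include all exotic spheres of even dimension $n\geq 6$. Upper bounds for their symmetry go back to Hsiang--Hsiang \cite{HH} and Lawson--Yau \cite{LY}. Actions were constructed by Bredon \cite{Bredon}, Schultz \cite{Schultz75} and Joseph \cite{Joseph}, and more recently in \cite{BauerQuigley,BasuBiswas}; see also the survey \cite{Schultz85}. In all unconditional constructions known to us, the acting groups have bounded dimension. Botvinnik and Quigley \cite{BQ} obtain $T^d$-actions from $d$-fold iterated complex Mahowald invariants, but to get very exotic spheres with large $d$ one would have to compute these iterates.

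The same question arises in the theory of GKM manifolds \cite{GKM}. These are manifolds with a torus action whose orbits of dimension at most one are recorded by a labelled graph, and one wants to know how much of the manifold this graph remembers. Goertsches, Konstantis and Zoller \cite{GKZ} showed that a graph with four vertices need not determine the homotopy type. They also observed that a simply-connected GKM manifold with two fixed points is homeomorphic to a sphere. They left open whether any exotic sphere carries a GKM action.

Our main theorem answers this question, for tori of every rank.

\begin{thm}\label{thm:main}
Let $r\geq 2$, let $p\geq 7$ be a prime with $2r<p^2-p$, and put $n=4r(p^2-p-1)$. There are $(p-1)/2$ pairwise non-diffeomorphic exotic $n$-spheres with effective GKM $T^r$-actions. All of them are equivariantly homeomorphic to the same linear action on $S^n$ and share its GKM graph. Any $r$ labels of this graph are linearly independent.
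\end{thm}

Thus a graph with two vertices can belong to arbitrarily many smooth manifolds, and no independence condition on the labels prevents this. For $2r=p^2-p-2$ the dimension is $n=8r^2+4r$. Hence there are infinitely many very exotic spheres with an effective action of a torus of rank greater than $\sqrt n/3$. With nonabelian groups one can go further.

\begin{thm}\label{thm:unitary}
For each prime $p\geq 7$ the group $\U(p-1)^{(p-1)/2}$ acts smoothly and effectively on an exotic sphere of dimension $n=2(p-1)^2(p^2-p-1)$. This sphere does not bound a parallelizable manifold, and its degree of symmetry is greater than $n^{3/4}/4$.
\end{thm}

Both theorems use Bredon's idea \cite{Bredon} of changing the smooth structure of a sphere along an invariant framed submanifold. The new point is a supply of such submanifolds with free actions of large groups, which fit into representations of small dimension. They represent powers of the element $\beta_1$ of the stable stems, and these are nonzero by a theorem of Lee and Ravenel \cite{LR}.

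The dimensions above are large and sparse. For $T^2$ a different construction works in a quarter of all even dimensions.

\begin{thm}\label{thm:hitchin}
For every $k\geq 1$ there is a homotopy sphere of dimension $8k+2$ with nonzero $\alpha$-invariant which carries an effective GKM $T^2$-action with the GKM graph of a linear action.
\end{thm}

By \cite{Hitchin} these spheres admit no metric of positive scalar curvature. So the existence of such a metric cannot be read off from the GKM graph, whereas every torus manifold has one \cite{Wiemeler}. Circle actions on spheres with nonzero $\alpha$-invariant were found in \cite{Bredon,Schultz75,Joseph}. Our proof follows the surgery approach of Schultz and Joseph.

The table records whether a homotopy sphere with an effective GKM action of the given kind has to be standard. The first two rows are classical, and the next two are Theorems \ref{thm:main} and \ref{thm:hitchin}.

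\begin{center}
\begin{tabular}{l|c}
action & standard smooth structure\\ \hline
dimension at most $6$ & yes\\
complexity $0$ & yes\\
rank $r\geq 2$, any $r$ labels independent & no\\
rank $2$, dimension $8k+2\geq 10$ & no\\
dimension $8$ & ?\\
connected stabilizers & ?
\end{tabular}
\end{center}

We do not settle the last row, which is the setting of the table in \cite{GKZ}: all our GKM actions have nontrivial finite stabilizers. This is not just a defect of the method. We prove in Proposition \ref{prop:connected} that for $2r<p-1$ the exotic spheres of Theorem \ref{thm:main} admit no GKM action with connected stabilizers, of any torus.

\section{GKM spheres}\label{sec:prelim}

Manifolds and actions are smooth. The weight lattice of $T^r$ is identified with $\ZZ^r$, with standard basis $e_1,\dots,e_r$.

\begin{defn}[\cite{GKM,GKZ}]
An action of a torus on a closed manifold $M$ with $H^{\mathrm{odd}}(M;\ZZ)=0$ is \emph{GKM} if it has finitely many fixed points and its orbits of dimension at most one form a finite union of invariant $2$-spheres. The \emph{GKM graph} has the fixed points as vertices and these $2$-spheres as edges. Each edge is labelled, up to sign, by the weight with which the torus rotates it.
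\end{defn}

For a representation $V$ we write $S^V=S(V\oplus\RR)$ for its one-point compactification, and $V_\free\subset V$ for the open set of points with trivial stabilizer.

\begin{ex}\label{ex:linear}
Let $V$ be a complex representation of a torus with pairwise linearly independent weights. Then $S^V$ is GKM, and its graph has two vertices and one edge for each weight. Suppose that a homotopy sphere $\Sigma$ is obtained from $S^V$ by replacing a compact invariant part of $V_\free$ by another manifold with a free action. Then $\Sigma$ is GKM with the same graph.
\end{ex}

We distinguish homotopy spheres by the normal invariant $\nu\colon\Theta_n\to\pi_n(\GO)$, see \cite{KM,MM}. It is a homomorphism, so it changes sign when the orientation is reversed. For $x\in\pi_n^s=\pi_n(\mathrm G)$ we denote by $\bar x$ its image in $\pi_n(\GO)$. The kernel of $x\mapsto\bar x$ is the image of the $J$-homomorphism. If $x$ has odd order and $n\geq 6$, then $\bar x$ is the normal invariant of a homotopy sphere \cite{KM}.

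For an odd prime $p$ we put
\[
q=2p-2,\qquad m=p(p-1),\qquad b=pq-2=2m-2 .
\]
We need the following standard facts about the $p$-primary stable stems, see \cite{Ravenel}. In degrees $0<i<b$ they vanish unless $i\equiv-1 \bmod q$. The first nonzero group is $\ZZ/p$ in degree $q-1$, and its generator $\alpha_1$ is detected by the Steenrod operation $P^1$. In degree $b$ the group is $\ZZ/p$, generated by $\beta_1$, and $\alpha_1\beta_1^k\neq0$ for $k<p$. The image of $J$ has $p$-torsion only in degrees congruent to $-1$ modulo $q$. Finally we use

\begin{thm}[Lee--Ravenel \cite{LR}]\label{thm:LR}
For $p\geq 7$ one has $\beta_1^{p^2-p-1}\neq 0$.
\end{thm}

As $b$ is even, it follows that $\beta_1^k$ has nonzero image in $\pi_{kb}(\GO)$ for $p\geq7$ and $0<k<m$.

\section{The examples of large rank}\label{sec:large}

We first explain how a free action on a framed manifold leads to an action on a homotopy sphere. Then we represent $\beta_1$ by a suitable free circle manifold and take products.

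\subsection{The construction}

Let $K$ be a compact Lie group and $V$ a representation of $K$. A \emph{$V$-framing} of a closed $K$-manifold $N$ is an isomorphism of $K$-vector bundles
\[
TN\oplus\RR^a\cong N\times(V\oplus\RR^{a'}),
\]
where $K$ acts trivially on $\RR^a$ and $\RR^{a'}$. The dimensions of $N$ and $V$ may differ. After orienting $V$ and forgetting the action we obtain a stable framing, and hence a class $[N]\in\pi^s_{\dim N}$. The next lemma is a form of Bredon's construction \cite{Bredon}.

\begin{lem}\label{lem:twist}
Let $\dim K>0$ and let $V$ have real dimension $2d\geq 12$. Let $N$ be a closed $V$-framed $K$-manifold of dimension $d$ which admits an equivariant map to $V_\free$. Then for each $x\in\pi_d^s$ of odd order there is a homotopy sphere $\Sigma$ with a $K$-action such that
\[
\nu(\Sigma)=\pm\overline{[N]\cdot x}.
\]
Moreover, there is an equivariant homeomorphism $\Sigma\to S^V$ which is a diffeomorphism over the complement of a compact subset of $V_\free$.
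\end{lem}

\begin{proof}
The action on $N$ is free. Since $2\dim(N/K)<\dim(V_\free/K)$, the induced map $N/K\to V_\free/K$ is homotopic to an embedding. Lifting the homotopy, we obtain an equivariant embedding $N\subset V_\free$. Its normal bundle descends to a bundle of rank $d$ over $N/K$, which is stably trivialized by the $V$-framing. As $d>\dim(N/K)$, this stable trivialization comes from an actual one. So $N$ has a tubular neighbourhood $N\times D^d\subset V_\free$ on which $K$ acts through the first factor, and the Pontryagin--Thom collapse
\[
\gamma\colon S^V\longrightarrow (N\times D^d)/(N\times S^{d-1})\longrightarrow S^d
\]
stably represents $\pm[N]$.

Choose $\Sigma'\in\Theta_d$ with $\nu(\Sigma')=\bar x$ and put $\Delta=D^d\#\Sigma'$. By the Alexander trick there is a homeomorphism $h\colon\Delta\to D^d$ which is the identity near the boundary. We define $\Sigma$ by replacing $N\times D^d\subset S^V$ with $N\times\Delta$. The action extends smoothly, and $\mathrm{id}\times h$ extends by the identity to the required homeomorphism.

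The normal invariant of $\mathrm{id}\times h$ relative to the boundary is the pullback of that of $h$. Hence $\nu(\Sigma)=\bar x\circ\gamma$. The identity component of $\mathrm G$ is a component of $\Omega^\infty S^\infty$, so composing $x\in\pi_d(\mathrm G)$ with $\gamma$ gives the stable product $\pm[N]\cdot x$.
\end{proof}

Let $T$ be a torus, $A\subset T$ a finite subgroup and $V$ a representation of $T$. A $V$-framing of an $A$-manifold $B$ induces one of $T\times_AB$. For this one uses the invariant framing of $T$ and the isomorphism
\begin{equation}\label{eq:induce}
T\times_A(B\times V)\cong (T\times_AB)\times V,\qquad [t,z,v]\mapsto([t,z],tv).
\end{equation}

It is known that $\beta_1$ lies in the image of the circle transfer, see \cite{Knapp}. This reflects Toda's description of $\beta_1$ as the $p$-fold bracket $\langle\alpha_1,\dots,\alpha_1\rangle$. We need a twisted version in which the action is induced from a finite group. Let $S^1$ act on $\CC^m$ by scalar multiplication.

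\begin{prop}\label{prop:beta}
There are a finite $p$-subgroup $A\subset S^1$ and a closed free $\CC^m$-framed $A$-manifold $B$ of dimension $b-1$ such that $N=S^1\times_AB$ satisfies $[N]=\beta_1$.
\end{prop}

\begin{proof}
Let $H$ be the Hopf bundle over $\CC P^\infty$. Let $X$ and $Y$ be the Thom spectra of $-mH$ and $-(m+1)H$, both shifted so that the bottom cell has dimension $0$. The sphere bundle of $H$ is contractible, so there is a Gysin cofibration
\[
S^0\longrightarrow Y\longrightarrow\Sigma^2X .
\]
By the Pontryagin--Thom construction, $\pi_{b-1}(X)$ is the bordism group of $(b-1)$-manifolds over $\CC P^\infty$ whose tangent bundle is stably identified with $mH$. Passing to circle bundles identifies it with the bordism group of free $\CC^m$-framed $S^1$-manifolds of dimension $b$. Up to sign, the boundary map $\partial\colon\pi_{b-1}(X)\to\pi_b^s$ forgets the action.

We claim that $\beta_1$ maps to zero in $\pi_b(Y)$. To see this we localize at $p$. The spectrum $Y$ has one cell in each even dimension, and the odd stems below $b$ vanish except in degrees congruent to $-1$ modulo $q$. By induction over the cells, the $b$-skeleton of $Y$ therefore splits as a wedge according to the dimensions of the cells modulo $q$. Let $Y_0$ be the summand with cells in dimensions $0,q,\dots,(p-1)q$.

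For the Thom class $U$ of $Y$ and $c=c_1(H)$ we have, because $p$ divides $m$,
\[
P^jU=\binom{-m-1}{j}c^{j(p-1)}U=(-1)^jc^{j(p-1)}U\qquad(0\leq j<p).
\]
So these classes form a basis of $H^*(Y_0;\FF_p)$. The homotopy of the Brown--Peterson spectrum $BP$ is concentrated in degrees divisible by $q$, so the unit extends to a map $Y_0\to BP$. In degrees below $pq$, the classes $P^j1$ with $0\leq j<p$ form a basis of $H^*(BP;\FF_p)$. Hence the cofibre of $Y_0\to BP$ is $(pq-1)$-connected, and $\pi_b(Y_0)\cong\pi_{pq-2}(BP)=0$. This proves the claim.

Thus $\beta_1=\partial y$ for some $y\in\pi_{b-1}(X)$. This group is finite, as $b-1$ is odd and $X$ has only even cells. So we may take $y$ of $p$-power order. Let $X_i$ be the Thom spectrum obtained from $X$ by pulling back the bundle to the classifying space of $\ZZ/p^i\subset S^1$. The map from the colimit of these classifying spaces to $\CC P^\infty$ is an isomorphism in $\FF_p$-homology. Therefore $p$ acts invertibly on the homotopy groups of the cofibre of $\mathrm{colim}\,X_i\to X$, and $y$ lifts to some $\pi_{b-1}(X_i)$. A lift is represented by a free $\CC^m$-framed $\ZZ/p^i$-manifold $B$, and its image $y$ is represented by the induced $S^1$-manifold.
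\end{proof}

We fix such $A$, $B$ and $N$. As $A$ acts freely on $B$ and $\dim B<2m-1$, there is an $A$-equivariant map $f\colon B\to S^{2m-1}\subset\CC^m$. It extends to an $S^1$-equivariant map on $N$.

Let $T=T^r$, and let
\[
V_0=(\CC^m)^r\oplus\CC^{r(m-2)},
\]
where $T$ acts with weight $e_i$ on the $i$-th copy of $\CC^m$ and trivially on the last summand. The real dimension of $V_0$ is $2rb$. The $T$-manifold $N^r=T\times_{A^r}B^r$ has dimension $rb$, is $V_0$-framed, and represents $\beta_1^r$. Of course $S^{V_0}$ is not GKM. But since $N^r$ is induced from a finite group, the weights only matter modulo $|A|$, and we can move them into general position.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $a=|A|$. List the weights $v_1,\dots,v_{rb}$ of $V_0$ so that $v_1=\dots=v_r=0$. We choose $w_1,\dots,w_{rb}\in\ZZ^r$ such that
\begin{enumerate}
\item $w_i=ae_i$ for $i\leq r$, and $w_i\equiv v_i \bmod a\ZZ^r$ for all $i$,
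\item $\sum_i(w_i-v_i)\in 2a\ZZ^r$,
\item any $r$ of the $w_i$ are linearly independent.
\end{enumerate}
This can be done one weight at a time, using the last weight to arrange the second condition, because no coset of $2a\ZZ^r$ lies in a finite union of hyperplanes. Let $V$ be the representation with weights $w_i$ on the vector space underlying $V_0$. By the first condition $V=V_0$ as representations of $A^r$. Hence $B^r$ is $V$-framed, and so is $N^r=T\times_{A^r}B^r$.

By \eqref{eq:induce}, the stable framings of $N^r$ obtained from $V$ and from $V_0$ differ by the map
\[
N^r\longrightarrow T/A^r\longrightarrow\SO
\]
given by the direct sum of the characters $w_i-v_i$ of $T/A^r$. In the stable group $\SO$, the direct sum of these characters is homotopic to their product. By the second condition the product is the square of a character of $T/A^r$. It is therefore null-homotopic, as $\pi_1(\SO)=\ZZ/2$. So $N^r$ represents $\beta_1^r$ with its $V$-framing as well.

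Next define $g\colon B^r\to V$. On the summand $(\CC^m)^r$ let $g(z_1,\dots,z_r)$ be $(f(z_1),\dots,f(z_r))$. Let its coordinates of weight $w_1,\dots,w_r$ be $1$, and let all others be $0$. The map $g$ is $A^r$-equivariant. The coordinates equal to $1$ force the stabilizer of $g(z)$ to lie in $A^r$, and $A^r$ acts freely on $(S^{2m-1})^r$. Hence $g$ extends to a $T$-equivariant map $N^r\to V_\free$.

We apply Lemma \ref{lem:twist} with $d=rb$ and $x=j\beta_1^r$ for $1\leq j\leq(p-1)/2$. This gives homotopy spheres $\Sigma_j$ of dimension $2rb=n$, equivariantly homeomorphic to $S^V$, with
\[
\nu(\Sigma_j)=\pm j\,\overline{\beta_1^{2r}} .
\]
Since $2r<m$, the class $\overline{\beta_1^{2r}}$ has order $p$ by Theorem \ref{thm:LR}. So the $\Sigma_j$ are exotic and pairwise non-diffeomorphic. The actions have free orbits, so they are effective. By the third condition and Example \ref{ex:linear} they are GKM, with the graph of $S^V$.
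\end{proof}

\subsection{Nonabelian symmetry}

The representation $V_0$ extends to products of unitary groups. We now modify $N^r$ so that its action extends too. As with the transfer of Becker and Gottlieb \cite{BG}, the price is a factor equal to the Euler characteristic of the flag manifold.

\begin{prop}\label{prop:unitary}
Let $r=kl$ with $k\leq m$. Let $K=\U(k)^l$ act on $V_0=(\CC^k\otimes\CC^m)^l\oplus\CC^{r(m-2)}$ through the factors $\CC^k$. There is a closed $V_0$-framed $K$-manifold $R$ of dimension $rb$ which maps equivariantly to $(V_0)_\free$ and satisfies $[R]=\pm(k!)^l\beta_1^r$.
\end{prop}

\begin{proof}
Let $T\subset K$ be the diagonal torus. A point of $(S^{2m-1})^r\subset V_0$ consists of $l$ blocks of $k$ unit vectors in $\CC^m$. The Hermitian products of the $i$-th and the $j$-th vector, for $i<j$ in the same block, define a $T$-equivariant map
\[
\mu\colon(S^{2m-1})^r\longrightarrow\bigoplus\CC_{e_i-e_j}\cong\mathfrak k/\mathfrak t .
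\]
Zero is a regular value, and $S=\mu^{-1}(0)$ is a product of Stiefel manifolds on which $K$ acts freely. The torus acts freely on $N^r$ and on $(S^{2m-1})^r$. Working on the orbit spaces, we can therefore deform $f^r$ to an equivariant map $F\colon N^r\to(S^{2m-1})^r$ which is transverse to $S$. Put
\[
R=K\times_TF^{-1}(S).
\]
This manifold has dimension $rb$, and $[g,z]\mapsto gF(z)$ maps it equivariantly to $S\subset(V_0)_\free$.

Consider the bundle $\pi\colon E=K\times_TN^r\to K/T$, and put $\tau=\pi^*T(K/T)$. The map $\mu\circ F$ defines an equivariant section of $\tau$ whose transverse zero set is $R$. The $V_0$-framing of $N^r$ identifies the vertical tangent bundle of $\pi$ stably and $K$-equivariantly with $E\times V_0$. So along $R$ we have stable equivariant isomorphisms
\[
TR\oplus\tau\cong TE\cong V_0\oplus\tau .
\]
As $K$ acts freely on $E$, there is a $K$-vector bundle $\tau'$ such that $\tau\oplus\tau'$ is a trivial bundle with trivial action on the fibre. Adding $\tau'$ gives a $V_0$-framing of $R$.

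If we forget the action, the same recipe stably frames the zero set of any transverse section of $\tau$. Any two such zero sets are framed bordant. We take the pullback of a vector field on $K/T$ with nondegenerate zeros. Each zero contributes one fibre of $\pi$. Since $K$ is connected, this fibre represents $[N^r]$ multiplied by the index of the zero, up to a global sign. Hence $[R]=\pm\chi(K/T)[N^r]=\pm(k!)^l\beta_1^r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:unitary}]
Take $k=p-1$ and $l=(p-1)/2$, so that $2r=(p-1)^2<m$. Lemma \ref{lem:twist}, applied to $R$ and $x=\beta_1^r$, gives an effective $K$-action on a homotopy sphere of dimension $2rb=n$ with normal invariant $\pm(k!)^l\,\overline{\beta_1^{2r}}$. This is nonzero by Theorem \ref{thm:LR}, because $p$ does not divide $k!$. So the sphere does not bound a parallelizable manifold. Finally $n<2p(p-1)^3\leq\frac73(p-1)^4$, which gives $n^{3/4}<2(p-1)^3=4\dim K$.
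\end{proof}

\section{Limits of the examples}\label{sec:limits}

In this section we discuss three conditions which restrict the smooth structure of a homotopy sphere $\Sigma$ with an effective GKM action.\\

\noindent{\bf Complexity.} Suppose that the rank of the torus is half the dimension of $\Sigma$. Then the weights at a fixed point form a basis of the weight lattice, so some circle has a fixed point set of codimension two. A homotopy sphere with such a circle action bounds a contractible manifold \cite{Hsiang}. In dimension at least six it is therefore standard.\\

\noindent{\bf Dimension.} In dimension four $\Sigma$ is standard by the classification of $T^2$-actions \cite{OR}, and in dimension six there are no exotic spheres. By Theorem \ref{thm:hitchin}, the lowest dimension of an exotic GKM sphere is thus eight or ten. We do not know which.\\

\noindent{\bf Stabilizers.} Connected stabilizers impose an arithmetic condition on the weights, and this condition restricts the normal invariant.

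\begin{lem}\label{lem:weights}
Let $w_1,\dots,w_d\in\ZZ^s$ be nonzero and pairwise linearly independent. Suppose that they span $\ZZ^s$ and that every subset of them spans a direct summand. Then $\sum_iw_i^{p-1}\neq0$ in $\FF_p[t_1,\dots,t_s]$ for every prime $p\geq5$.
\end{lem}

\begin{proof}
We regard the $w_i$ as linear forms on $\RR^s$. We first find $c\in\ZZ^s$ with $w_1(c)=2$ and $|w_i(c)|\leq1$ for $i\geq2$. Any $s$ independent weights form a $\ZZ$-basis. So the polytope given by $|w_1|\leq2$ and $|w_i|\leq1$ for $i\geq2$ has integral vertices. If $c$ does not exist, then $|w_1|\leq1$ on this polytope. By scaling, the inequalities $|w_i|\leq 1$ for $i\geq 2$ then imply $|w_1|\leq1$. By linear programming duality we can write $w_1=\sum_{i\geq2}\lambda_iw_i$ with $\sum|\lambda_i|\leq1$, where the $w_i$ with $\lambda_i\neq0$ are linearly independent. These span a direct summand, so the $\lambda_i$ are integers. Then $w_1=\pm w_i$ for some $i\geq2$, which is excluded. Hence $c$ exists.

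Now assume that $\sum_iw_i^{p-1}=0$. Choose a $\ZZ$-basis among the weights, and let $a_1,\dots,a_s$ be the dual basis. Up to sign, each $w_i(a_j)$ is a determinant of $s$ weights, so it is $0$ or $\pm1$. We differentiate the assumed identity in the direction $a_k$ and evaluate at $a_j$. Since $p-2$ is odd, this gives $\sum_iw_i(a_j)w_i(a_k)\equiv0 \bmod p$ for all $j$ and $k$. Hence also $\sum_iw_i^2=0$.

Let $e$ be the number of indices $i$ with $w_i(c)=\pm1$. Evaluating the two identities at $c$ gives $e+1\equiv0$ and $e+4\equiv0$ modulo $p$. This contradicts $p\geq5$.
\end{proof}

\begin{prop}\label{prop:connected}
If $2r<p-1$, then none of the spheres $\Sigma_j$ from the proof of Theorem \ref{thm:main} admits a GKM action with connected stabilizers.
\end{prop}

\begin{proof}
Suppose that a torus $T$ of rank $s$ acts in this way on $\Sigma=\Sigma_j$. After dividing by the kernel, the action is effective. It has a fixed point, since $\chi(\Sigma)=2$. Let $W$ be the isotropy representation there. Its weights $w_i$ satisfy the hypotheses of Lemma \ref{lem:weights}, because the common kernel of any set of weights is a stabilizer.

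Collapsing the complement of an invariant disc gives an equivariant map $\Sigma\to S^W$. It is a homotopy equivalence, and a diffeomorphism over a neighbourhood of $0$. Put $E=(S^{2p-1})^s$. Then $E\times_T\Sigma\to E\times_TS^W$ is a homotopy equivalence of closed manifolds, and a diffeomorphism near the zero section. Its normal invariant is therefore a map $Z\to\GO$, where $Z$ is the quotient of $E\times_TS^W$ by the zero section. The space $Z$ is homeomorphic to the Thom space of $E\times_TW$. On its bottom cell $S^n$ the map restricts to $\nu(\Sigma)$.

The Thom class satisfies $P^1U=(\sum_iw_i^{p-1})U$, which is nonzero by Lemma \ref{lem:weights}. We localize at $p$, and note that $n>q$ puts us in the stable range. The space $Z$ has only even cells, so its $(n+q-2)$-skeleton is a wedge of spheres. The homotopy group of this wedge in degree $n+q-1$ is $\ZZ/p$, generated by $\alpha_1$ on the bottom cell. As $P^1U\neq0$, this class is killed by an $(n+q)$-cell of $Z$. Hence $\nu(\Sigma)\circ\alpha_1=0$, which means that $\alpha_1\beta_1^{2r}$ lies in the image of $J$.

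However, $\alpha_1\beta_1^{2r}$ is nonzero, and its degree is congruent to $-4r-1$ modulo $q$. Since $0<4r<q$, the image of $J$ has no $p$-torsion in this degree. This is a contradiction.
\end{proof}

\section{The examples without positive scalar curvature}

To prove Theorem \ref{thm:hitchin} we again modify the free part of a linear sphere. This time we replace a piece of the orbit space by a homotopy equivalent manifold with different Pontryagin classes.

\subsection{The construction}

Let $T=T^2$ and let $V=\CC^{4k+1}$ have the weights $w_0=(0,1)$ and $w_i=(a_i,b_i)$ for $1\leq i\leq4k$. For $k=1$ we take all $a_i$ equal to $1$. For $k\geq2$ we take the last two equal to $2$ and the others equal to $1$. We choose the $b_i$ so that the ratios $b_i/a_i$ are distinct and $\sum b_i$ is odd. Then the weights are pairwise linearly independent, and their sum lies in $2\ZZ^2$.

The torus acts freely on the submanifold
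\[
S^1\times S^5=\{(z_0,z_1,z_2,z_3,0,\dots,0)\mid |z_0|^2=|z_1|^2+|z_2|^2+|z_3|^2=1\}\subset V,
\]
with quotient $\CC P^2$. Let $Q$ be a closed tubular neighbourhood of $\CC P^2$ in the $8k$-manifold $V_\free/T$, and let $M\subset V_\free$ be its preimage. The radial direction gives a nowhere vanishing section of the normal bundle of $\CC P^2$. So $Q/\partial Q$ is a suspension. Over $\CC P^2$ the tangent bundle of $Q$ is stably isomorphic to $\bigoplus_iH^{a_i}$. Hence $Q$ is spin, and
\[
\lambda:=\langle p_1(Q),[\CC P^2]\rangle=\sum_i a_i^2
\]
equals $4$ for $k=1$ and $4k+6$ for $k\geq2$. In both cases $\lambda$ is not divisible by $8$.

We use the following consequence of the Adams conjecture, due to Sullivan; see \cite[Chapter 5]{MM}. There is a map $e\colon\GO\to B\SO$ which has a section after localization at $2$. For a map $\varphi$ into $\GO$ with underlying stable bundle $\xi$, the Pontryagin character of $e\circ\varphi$ satisfies $1+\ph(e\circ\varphi)=\hat A(\xi)^{\pm1}$, where the sign depends on conventions.

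\begin{lem}\label{lem:surgery}
There is a homotopy equivalence $h\colon Q'\to Q$ of compact manifolds which is a diffeomorphism on the boundary, such that $\hat A(Q'\cup_\partial-Q)$ is an odd integer.
\end{lem}

\begin{proof}
Let $y\in H^{8k-4}(Q,\partial Q)$ be the Thom class and $u\in H^{8k}(Q,\partial Q)$ the orientation class. Modulo products, the Hirzebruch polynomials satisfy $L_i=-c_i\hat A_i$ with $c_i=2^{2i+1}(2^{2i-1}-1)$. For $\kappa\in KO(Q,\partial Q)$ with $\ph(\kappa)=sy+tu$ we put
\begin{align*}
I(\kappa)&=\langle(sy+tu)\hat A(Q),[Q,\partial Q]\rangle=t-\frac{s\lambda}{24},\\
\sigma(\kappa)&=\langle(c_{2k-1}sy+c_{2k}tu)L(Q),[Q,\partial Q]\rangle=c_{2k}t+\frac{c_{2k-1}s\lambda}{3}.
\end{align*}
We look for $\kappa$ with $\sigma(\kappa)=0$ and $I(\kappa)$ odd.

Pulling back a generator of $\widetilde{KO}(S^{8k})$ gives a class $\kappa_0$ with $\ph(\kappa_0)=u$. The normal bundle of $\CC P^2$ is $\mathrm{spin}^c$, so it has a Thom class in complex $K$-theory. Its realification has $s=2$, and its value under $I$ is an integer by the index theorem. Subtracting a multiple of $\kappa_0$, we obtain a class $\kappa_1$ with $s=2$ and $I(\kappa_1)=0$, so that $t=\lambda/12$. One computes
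\[
\sigma(\kappa_0)=2^{4k+1}(2^{4k-1}-1),\qquad \sigma(\kappa_1)=2^{4k-1}(2^{4k-2}-1)\lambda .
\]
With $g=\gcd(\lambda,4)$ we set
\[
\kappa=\frac{\lambda}{g}(2^{4k-2}-1)\,\kappa_0-\frac4g(2^{4k-1}-1)\,\kappa_1 .
\]
Then $\sigma(\kappa)=0$. Moreover $I(\kappa)=\frac\lambda g(2^{4k-2}-1)$ is odd, because $8$ does not divide $\lambda$.

The space $Q/\partial Q$ is a simply-connected finite suspension. So its cup products vanish, and $e$ induces a homomorphism $[Q/\partial Q,\GO]\to KO(Q,\partial Q)$ which is onto after localization at $2$. Hence there are an odd integer $j$ and a map $Q/\partial Q\to\GO$ whose underlying bundle satisfies $\hat A(\xi)=1+j\,\ph(\kappa)$. It determines a degree one normal map $h\colon Q'\to Q$ which is a diffeomorphism on the boundary, with $TQ'\cong h^*(TQ\oplus\xi)$ stably. Its surgery obstruction is
\[
\tfrac18\langle(L(\xi)-1)L(Q),[Q,\partial Q]\rangle=-\tfrac j8\,\sigma(\kappa)=0 .
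\]
As $Q$ is simply-connected and $8k\geq5$, surgery in the interior turns $h$ into a homotopy equivalence \cite{Browder}. The double of $Q$ has vanishing $\hat A$-genus, so
\[
\hat A(Q'\cup_\partial-Q)=\langle(\hat A(\xi)-1)\hat A(Q),[Q,\partial Q]\rangle=j\,I(\kappa),
\]
which is odd.
\end{proof}

Let $M'\to Q'$ be the pullback along $h$ of the principal $T$-bundle $M\to Q$. The induced map $M'\to M$ is a homotopy equivalence, and an equivariant diffeomorphism on the boundary. We put
\[
C=S^V\setminus\mathrm{int}\,M,\qquad\Sigma=C\cup_\partial M' .
\]
The evident map $\Sigma\to S^V$ is a homotopy equivalence. By Example \ref{ex:linear}, the effective $T$-action on $\Sigma$ is GKM, with the graph of $S^V$.

\subsection{The $\alpha$-invariant}

Recall that $\alpha\colon\Omega_*^{\mathrm{Spin}}\to KO_*$ is the Clifford index of the Dirac operator \cite{Hitchin,LM}. In dimension $8k$ it is the $\hat A$-genus times a generator of $KO_{8k}=\ZZ$. Multiplication by $\eta^2$ maps this generator to the nonzero element of $KO_{8k+2}=\ZZ/2$. The following proposition completes the proof of Theorem \ref{thm:hitchin}.

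\begin{prop}
We have $\alpha(\Sigma)\neq0$.
\end{prop}

\begin{proof}
The submanifold $S^1\times S^5\subset S^V$ has codimension at least four, so $C$ is simply-connected. Thus the spin structures of $\Sigma$ and $S^V$ agree on $C$. By cutting and pasting, $\Sigma$ is spin bordant to the disjoint union of $S^V$ and $W=M'\cup_\partial-M$. Hence $\alpha(\Sigma)=\alpha(W)$.

The manifold $W$ is a principal $T$-bundle over $Z=Q'\cup_\partial-Q$. Since the sum of the weights lies in $2\ZZ^2$, the action lifts to the spin structure of $S^V$, and so to that of $M$. On a connected manifold the obstruction to such a lift is a homomorphism $\pi_1(T)\to\ZZ/2$, which can be computed on any one orbit. Therefore the action lifts to the spin structure of $W$. So this spin structure is induced by one on $Z$ together with the invariant spin structure of the fibre $T$.

For a flat metric and the invariant spin structure, the harmonic spinors on $T$ are exactly the invariant ones. Hence the kernel bundle of the fibrewise Dirac operator of $W\to Z$ is trivial, and the family index is $\alpha(T)\cdot1=\eta^2\cdot1\in KO^{-2}(Z)$. By functoriality of the pushforward in $KO$-theory, $\alpha(W)=\eta^2\alpha(Z)$. This is nonzero, because $\hat A(Z)$ is odd by Lemma \ref{lem:surgery}.
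\end{proof}

\begin{thebibliography}{99}

\bibitem{BasuBiswas} S. Basu and A. Biswas, \emph{Exotic structures on hyperbolic manifolds via the EO-theory of projective spaces}, arXiv:2610.10070.

\bibitem{BauerQuigley} T. Bauer and J. D. Quigley, \emph{Infinite families of very exotic spheres with free $S^1$- and $S^3$-actions}, arXiv:2603.23241.

\bibitem{BG} J. C. Becker and D. H. Gottlieb, \emph{The transfer map and fiber bundles}, Topology 14 (1975), 1--12.

\bibitem{BQ} B. Botvinnik and J. D. Quigley, \emph{Symmetries of exotic spheres via complex and quaternionic Mahowald invariants}, arXiv:2309.04275.

\bibitem{Bredon} G. E. Bredon, \emph{A $\pi_*$-module structure for $\Theta_*$ and applications to transformation groups}, Ann. of Math. 86 (1967), 434--448.

\bibitem{Browder} W. Browder, \emph{Surgery on simply-connected manifolds}, Springer, 1972.

\bibitem{GKZ} O. Goertsches, P. Konstantis and L. Zoller, \emph{GKM manifolds are not rigid}, arXiv:2007.13620.

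\bibitem{GKM} M. Goresky, R. Kottwitz and R. MacPherson, \emph{Equivariant cohomology, Koszul duality, and the localization theorem}, Invent. Math. 131 (1998), 25--83.

\bibitem{Hitchin} N. Hitchin, \emph{Harmonic spinors}, Adv. Math. 14 (1974), 1--55.

\bibitem{HH} W.-C. Hsiang and W.-Y. Hsiang, \emph{The degree of symmetry of homotopy spheres}, Ann. of Math. 89 (1969), 52--67.

\bibitem{Hsiang} W.-Y. Hsiang, \emph{On the unknottedness of the fixed point set of differentiable circle group actions on spheres---P. A. Smith conjecture}, Bull. Amer. Math. Soc. 70 (1964), 678--680.

\bibitem{Joseph} V. J. Joseph, \emph{Smooth actions of the circle group on exotic spheres}, Pacific J. Math. 95 (1981), 323--336.

\bibitem{KM} M. Kervaire and J. Milnor, \emph{Groups of homotopy spheres I}, Ann. of Math. 77 (1963), 504--537.

\bibitem{Knapp} K. Knapp, \emph{Some applications of $K$-theory to framed bordism}, Habilitationsschrift, Bonn, 1979.

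\bibitem{LM} H. B. Lawson and M.-L. Michelsohn, \emph{Spin geometry}, Princeton University Press, 1989.

\bibitem{LY} H. B. Lawson and S.-T. Yau, \emph{Scalar curvature, non-abelian group actions, and the degree of symmetry of exotic spheres}, Comment. Math. Helv. 49 (1974), 232--244.

\bibitem{LR} C.-N. Lee and D. C. Ravenel, \emph{On the nilpotence order of $\beta_1$}, Math. Proc. Cambridge Philos. Soc. 115 (1994), 483--488.

\bibitem{MM} I. Madsen and R. J. Milgram, \emph{The classifying spaces for surgery and cobordism of manifolds}, Ann. of Math. Studies 92, Princeton University Press, 1979.

\bibitem{OR} P. Orlik and F. Raymond, \emph{Actions of the torus on $4$-manifolds I}, Trans. Amer. Math. Soc. 152 (1970), 531--559.

\bibitem{Ravenel} D. C. Ravenel, \emph{Complex cobordism and stable homotopy groups of spheres}, 2nd ed., AMS Chelsea, 2004.

\bibitem{Schultz75} R. Schultz, \emph{Circle actions on homotopy spheres not bounding spin manifolds}, Trans. Amer. Math. Soc. 213 (1975), 89--98.

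\bibitem{Schultz85} R. Schultz, \emph{Transformation groups and exotic spheres}, in: Group actions on manifolds, Contemp. Math. 36, Amer. Math. Soc., 1985.

\bibitem{Wiemeler} M. Wiemeler, \emph{Circle actions and scalar curvature}, arXiv:1305.2288.

\end{thebibliography}

\end{document}
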